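\documentclass[11pt]{article}
\usepackage[total={6in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{THM}{\textbf{Theorem}}
\newtheorem{CLA}{\textbf{Claim}}[section]
\newtheorem{CON}[THM]{\textbf{Conjecture}}
\newtheorem{COR}[THM]{\textbf{Corollary}}

\begin{document}
\title{A short proof of Ho\`ang's degree sequence condition for Hamiltonicity in tough graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 1995, Ho\`ang conjectured that Chv\'atal's degree sequence condition for a Hamilton cycle can be relaxed by $t$ positions when the graph is $t$-tough. He settled the cases $t\le 3$. Shan and Tanyel settled the cases $t\ge 4$ by means of a closure lemma for tough graphs, whose proof is long. We give a short, self-contained proof for all $t\ge 1$ that needs no such lemma. The degree condition gives an edge-maximal counterexample a clique outside which the neighborhoods are almost nested. One toughness count then shows that a minimum path partition of the remaining vertices extends to a Hamilton cycle.
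\end{abstract}

\section{Introduction}

All graphs here are finite and simple. For a vertex $v$ of a graph $G$, we use $N(v)$ for its neighborhood and $\deg(v)$ for its degree, and $\delta(G)$ is the minimum degree. Adjacency is written $u\sim v$, and a \emph{non-neighbor} of $v$ is a vertex outside $N(v)\cup\{v\}$. For $X\subseteq V(G)$, put $N(X)=\bigcup_{x\in X}N(x)$. A path may consist of one vertex, which then serves as both of its ends. The set of integers $i$ with $a\le i\le b$ is written $[a,b]$.

The \emph{degree sequence} of an $n$-vertex graph is the list $d_1\le d_2\le\dots\le d_n$ of its degrees. Our starting point is a theorem of Chv\'atal~\cite{chvatal1972} from 1972.

\begin{THM}\label{thm:chvatal}
A graph with degree sequence $d_1,\dots,d_n$, where $n\ge3$, is Hamiltonian provided that $d_{n-i}\ge n-i$ for every $i$ with $d_i\le i<\frac n2$.
\end{THM}

Write $c(G)$ for the number of components of $G$. Following Chv\'atal~\cite{chvatal1973}, call $G$ \emph{$t$-tough} if every $S\subseteq V(G)$ with $c(G-S)\ge2$ has at least $t\cdot c(G-S)$ vertices. A non-complete $t$-tough graph has $\delta(G)\ge 2t$, since deleting the neighborhood of a vertex of minimum degree leaves at least two components. Ho\`ang~\cite[Conjecture 1]{hoang1995} proposed that toughness allows the following relaxation of Theorem~\ref{thm:chvatal}.

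\begin{CON}\label{con:hoang}
For integers $t\ge1$ and $n\ge3$, a $t$-tough graph with degree sequence $d_1,\dots,d_n$ is Hamiltonian provided that
\begin{equation}\label{eq:hoang}
d_{n-i+t}\ge n-i\qquad\text{for every $i$ with $d_i\le i<\tfrac n2$.}
\end{equation}
\end{CON}

The subscript in~\eqref{eq:hoang} is always in range: if $d_i\le i<\frac n2$, then the graph is not complete, and so $i\ge 2t$.

The cases $t\le3$ are due to Ho\`ang~\cite{hoang1995}, the case $t=4$ to Ho\`ang and Robin~\cite{hoangrobin}, and the whole range $t\ge4$ to Shan and Tanyel~\cite[Theorem 3]{shantanyel}. Most of~\cite{shantanyel} is devoted to the Toughness Closure Lemma, which says that in a $t$-tough graph with $t\ge4$, joining two vertices of degree sum at least $n-t$ does not affect Hamiltonicity. The conjecture is deduced there from this lemma, Theorem~\ref{thm:chvatal}, and a minimum degree theorem of Bauer, Broersma, van den Heuvel and Veldman~\cite{bauer}. The later results under a weaker degree condition~\cite{shantanyel2,shanwarren} rely on both the closure lemma and the main theorem of~\cite{shantanyel}.

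We prove the whole conjecture by a direct argument that uses none of these results. In particular, the Toughness Closure Lemma is bypassed, not reproved.

\begin{THM}\label{main}
For every integer $t\ge1$, every $t$-tough graph on $n\ge3$ vertices whose degree sequence satisfies~\eqref{eq:hoang} is Hamiltonian.
\end{THM}

Ho\`ang~\cite[Theorem 7]{hoang1995} showed that a Hamiltonian $t$-tough graph satisfying~\eqref{eq:hoang} is either bipartite or \emph{pancyclic}, that is, has a cycle of each length in $[3,n]$. No bipartite graph on three or more vertices is $2$-tough, so, as in~\cite{shantanyel}, we recover the following known consequence.

\begin{COR}
For every integer $t\ge2$, every $t$-tough graph on $n\ge3$ vertices whose degree sequence satisfies~\eqref{eq:hoang} is pancyclic.
\end{COR}

Our tool is the next statement, which takes the place of the closure lemma. In it, each vertex outside a clique is adjacent to an initial segment of the clique and to only $t-1$ other vertices.

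\begin{THM}\label{thm:nested}
Let $G$ be a $t$-tough graph on at least three vertices, where $t\ge1$ is an integer, and put $f(x)=\deg(x)-t+1$. Suppose that $G$ has a clique $Q=\{u_1,\dots,u_q\}$ such that every vertex $x\notin Q$ satisfies $f(x)\le q$ and $x\sim u_j$ for all $j\in[1,f(x)]$. Then $G$ is Hamiltonian.
\end{THM}

Several ingredients have earlier sources. The degree sum bound in an edge-maximal non-Hamiltonian graph is Ore's argument~\cite{ore}, which also underlies the Bondy--Chv\'atal closure~\cite{bondychvatal}. The count of non-neighbors in Claim~\ref{cl:count} comes from Chv\'atal's proof of Theorem~\ref{thm:chvatal}, and a version of it is used in~\cite{shantanyel} to find vertices of degree $n-1$. Taking an independent set of ends from a minimum path partition is the standard proof of the undirected case of the Gallai--Milgram theorem~\cite{gallaimilgram}. For $t=1$, the graphs in Theorem~\ref{thm:nested} are threshold graphs, whose Hamiltonicity was characterized by Harary and Peled~\cite{hararypeled}.

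The closest earlier argument is that of Shan and Warren~\cite[Section 4, Case 2.3]{shanwarren} on pancyclicity. After applying the Toughness Closure Lemma, they find a clique with nested neighborhoods up to one extra neighbor per vertex. The components outside the clique are then vertices or edges, and they are attached using toughness and Hall's theorem. The point of the present proof is that Ore's bound alone leaves only $t-1$ extra neighbors per vertex, and that $t$-toughness can absorb this many once components are replaced by the paths of a minimum path partition.

Section 2 reduces Theorem~\ref{main} to Theorem~\ref{thm:nested}, and Section 3 proves the latter.

\section{Proof of Theorem~\ref{main}}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $t$ and $n$, and suppose that $G$ is a counterexample with as many edges as possible. Then $G$ is not complete, so $\delta(G)\ge2t$. Label the vertices $v_1,\dots,v_n$ so that $\deg(v_i)=d_i$.

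Adding an edge preserves $t$-toughness. It also preserves~\eqref{eq:hoang}, because no term of the degree sequence decreases. Hence any two distinct non-adjacent vertices $x,y$ are the ends of a Hamilton path $w_1\dots w_n$ of $G$, with $w_1=x$ and $w_n=y$. The sets $\{i: x\sim w_{i+1}\}$ and $\{i: y\sim w_i\}$ are disjoint subsets of $[1,n-1]$, since a common element $i$ would give the Hamilton cycle $w_1\dots w_i\,w_n\dots w_{i+1}\,w_1$. Therefore
\begin{equation}\label{eq:ore}
\deg(x)+\deg(y)\le n-1\qquad\text{whenever $x$ is a non-neighbor of $y$.}
\end{equation}

\begin{CLA}\label{cl:count}
If a vertex $y$ has a non-neighbor, and $\ell$ is the largest degree of a non-neighbor of $y$, then $d_\ell\le\ell\le n-1-\deg(y)$.
\end{CLA}

\begin{proof}[Proof of Claim~\ref{cl:count}]
The second inequality is~\eqref{eq:ore}. It says that $y$ has at least $\ell$ non-neighbors. Each of them has degree at most $\ell$, so $d_\ell\le\ell$.
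\end{proof}

Choose non-adjacent $v_p,v_r$ with $p<r$ and with $p$ as large as possible, and put $k=d_p$. Then $Q=\{v_{p+1},\dots,v_n\}$ is a clique, and every vertex outside $Q$ has degree at most $k$. As $v_r\in Q$, the largest degree of a non-neighbor of $v_r$ is $k$. Claim~\ref{cl:count} and the inequality $2k\le d_p+d_r\le n-1$ now give
\[
d_k\le k<\tfrac n2 .
\]
Put $u_j=v_{n+1-j}$ for $j\in[1,n]$, so that $Q=\{u_1,\dots,u_{n-p}\}$.

\begin{CLA}\label{cl:nested}
If $x\notin Q$ and $j\in[1,\deg(x)-t+1]$, then $u_j\in Q$ and $x\sim u_j$.
\end{CLA}

\begin{proof}[Proof of Claim~\ref{cl:nested}]
Let $i$ be the least index with $i\ge\deg(x)$ and $d_i\le i$. The index $k$ has both properties, so $i$ exists and $i\le k<\frac n2$. Since $j\le i-t+1$, condition~\eqref{eq:hoang} yields
\[
\deg(u_j)=d_{n+1-j}\ge d_{n-i+t}\ge n-i>k .
\]
Thus $u_j\in Q$, and in particular $u_j\ne x$. Suppose that $x\not\sim u_j$, and let $\ell$ be the largest degree of a non-neighbor of $u_j$. Then $\ell\ge\deg(x)$, while Claim~\ref{cl:count} gives $d_\ell\le\ell\le n-1-\deg(u_j)<i$. This contradicts the choice of $i$.
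\end{proof}

By Claim~\ref{cl:nested}, the clique $Q$ meets the hypothesis of Theorem~\ref{thm:nested}. So $G$ is Hamiltonian, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:nested}}

\begin{proof}[Proof of Theorem~\ref{thm:nested}]
We may assume that $G$ is not complete. Then $Q\ne V(G)$, and $\delta(G)\ge2t$ gives $f(x)\ge t+1$ for every vertex $x$. Write $U_j=\{u_1,\dots,u_j\}$. By hypothesis, the neighborhood of each $x\notin Q$ consists of $U_{f(x)}$ and exactly $t-1$ further vertices.

Partition the vertices of $G-Q$ into paths $P_1,\dots,P_m$ with $m$ as small as possible. Let $x_j$ be an end of $P_j$ whose degree is at most that of the other end, and number the paths so that $f(x_1)\le\dots\le f(x_m)$. By this choice,
\begin{equation}\label{eq:ends}
\text{both ends of $P_j$ are adjacent to every vertex of $U_{f(x_j)}$.}
\end{equation}
Each set $X_j=\{x_1,\dots,x_j\}$ is independent, since an edge between ends of two different paths would merge them into one.

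\begin{CLA}\label{cl:tough}
If $j\in[1,m]$ and some vertex lies outside $X_j\cup N(X_j)$, then $f(x_j)\ge j+t$.
\end{CLA}

\begin{proof}[Proof of Claim~\ref{cl:tough}]
The graph $G-N(X_j)$ contains the isolated vertices $x_1,\dots,x_j$ and at least one more vertex, so it has at least $j+1\ge2$ components. By the ordering of the paths, each vertex of $X_j$ has at most $t-1$ neighbors outside $U_{f(x_j)}$. As $G$ is $t$-tough,
\[
t(j+1)\le|N(X_j)|\le f(x_j)+(t-1)j ,
\]
which rearranges to $f(x_j)\ge j+t$.
\end{proof}

For $j<m$, the vertex $x_m$ lies outside $X_j\cup N(X_j)$. Hence
\begin{equation}\label{eq:f}
f(x_j)\ge j+t\ge j+1\qquad\text{for all $j\in[1,m-1]$.}
\end{equation}
Moreover, $f(x_m)\ge m+t-1$. This follows from~\eqref{eq:f} and $f(x_m)\ge f(x_{m-1})$ if $m\ge2$, and from $f(x_1)\ge t+1$ if $m=1$.

Suppose first that $f(x_m)\ge m+1$, as is always the case when $t\ge2$. Then $q\ge m+1$, and by~\eqref{eq:ends} and~\eqref{eq:f}, both ends of $P_j$ are adjacent to $u_j$ and $u_{j+1}$ for every $j\in[1,m]$. Since $Q$ is a clique,
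\[
u_1\,P_1\,u_2\,P_2\,\dots\,u_m\,P_m\,u_{m+1}\,\dots\,u_q\,u_1
\]
is a Hamilton cycle of $G$.

Otherwise $t=1$ and $f(x_m)=m$. Then $N(X_m)=U_m$, and Claim~\ref{cl:tough} with $j=m$ forces $V(G)=X_m\cup U_m$. By~\eqref{eq:ends} and~\eqref{eq:f}, $u_1x_1u_2x_2\dots u_mx_mu_1$ is a Hamilton cycle of $G$.
\end{proof}

\end{document}
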